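\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A short proof of the $1/3$ bound for product-free subsets of $(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franchi, Gowers and Yip recently solved a problem of Green by showing that
every open product-free subset of $(0,1)$ has measure less than $1/3$. We give
a short, self-contained proof of their theorem. It needs no estimate for the
size of a sumset or a difference set, and rests instead on an extremal choice
of two parameters and a count involving six points.
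\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{sum free} if it contains no solution of $x+y=z$, and
\emph{product free} if it contains no solution of $xy=z$; in both cases $x=y$
is allowed. Erd\H os \cite{Erdos} showed in 1965 that among any $n$ non-zero
integers one can find at least $n/3$ that form a sum-free set, and almost
fifty years later Eberhard, Green and Manners \cite{EGM} showed that the
constant $1/3$ cannot be increased. For recent work on the lower-order term,
see Bedert \cite{Bedert} and Zhang \cite{Zhang}.

Problem 3 in Green's list \cite{Green} is a continuous relative of this
question: is $1/3$ an upper bound for the measure of an open product-free
subset of $(0,1)$? No smaller constant will do. Indeed, for each $\delta>0$
the set $\bigcup_{n\geq 0}(\ee^{-(3n+2)\delta},\ee^{-(3n+1)\delta})$ is
product free and has measure $1/(1+2\cosh\delta)$. The problem was solved by
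Franchi, Gowers and Yip \cite[Theorem~1.1]{FGY}, and the purpose of this note
is to give a simpler proof of their result. For a set $E$, the notation $|E|$
stands for Lebesgue measure.

\begin{theorem}[Franchi, Gowers and Yip]\label{main}
If $E\subseteq(0,1)$ is open and product free, then $|E|<1/3$.
\end{theorem}

The proof in \cite{FGY} passes to the sum-free set $A=-\log E$ and its
distribution function $f(x)=|A\cap[0,x]|$. It then integrates against
$\ee^{-x}$ the inequality
\begin{equation}\label{FGY inequality}
f(x-\delta)+f(x)+f(x+\delta)\leq x,\qquad\text{where }\delta=\inf A.
\end{equation}
Nearly all the work lies in proving \eqref{FGY inequality}. This takes a new
lower bound for sumsets in terms of interval discrepancy, followed by a long
analysis of the gaps in a hypothetical counterexample.

We take from \cite{FGY} the change of variables and the plan of integrating a
three-term inequality. Our inequality, however, concerns the integral of $f$
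and has a different step size, and these changes allow it to be proved by a
short maximum argument. We neither use nor reprove \eqref{FGY inequality} or
the sumset bound.

The underlying idea is easiest to see on the circle. Let
$S\subseteq\R/\Z$ be non-empty, open, symmetric and sum free. The open set
$S-S$ contains $0$ and misses the closure $\overline S$, so by connectedness
it has a boundary point $k$. By compactness $k=b-a$ for some
$a,b\in\overline S$. None of $a$, $b$ and $b-a$ lies in $S-S$, so the sets
$S$, $S+a$ and $S+b$ are pairwise disjoint, and $|S|\leq 1/3$. No novelty is
claimed for this observation. Its conclusion is a standard consequence of
Kneser's theorem \cite{Kneser}, and its proof is a limiting form of a familiar
fact: in a triangle-free graph with $n$ vertices and minimum degree at least
$(1/3+\epsilon)n$, two vertices with a common neighbour have at least
$3\epsilon n$ of them. (See \cite{LSSX} for a recent use of facts of this
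kind.) Our task is to make the idea work for the measure $\ee^{-x}\dd x$,
which is not translation invariant.

\subsection{Statement about AI use}

The proof below was found and written up by Claude, an AI system, with access
to \cite{FGY}. It relies on no computer calculation.

\section{From product-free sets to a three-term inequality}

We may assume that $E$ is non-empty. Then $A=\{-\log t:t\in E\}$ is a non-empty
open sum-free subset of $(0,\infty)$, and $|E|=\int_A\ee^{-u}\dd u$. From now
on $S$ denotes the symmetric open set $A\cup(-A)$. Sum-freeness will be used
only through the relation
\begin{equation}\label{forbidden}
\overline S\cap(S-S)=\emptyset.
\end{equation}
To check it, note that if $u-v=w$, then the largest of $|u|,|v|,|w|$ is the
sum of the other two, so $u,v,w$ cannot all lie in $S$. Thus $S-S$ misses $S$,
and since it is open it also misses $\overline S$.

As $0\in S-S$, it follows from \eqref{forbidden} that $\inf A>0$. We may
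therefore define
\[
\delta=\inf A\qquad\text{and}\qquad m=\sup\big(A\cap(\delta,2\delta)\big).
\]
Both numbers belong to $\overline S$, and $\delta<m\leq 2\delta$. With
$f(x)=|A\cap[0,x]|$ as before, set
\[
F(x)=\int_0^{|x|}f(y)\dd y\qquad(x\in\R).
\]
The function $F$ is even, and its derivative $F'(x)=\int_0^x\one_S(u)\dd u$ is
non-decreasing and Lipschitz. Two integrations by parts give
\begin{equation}\label{laplace}
|E|=\int_0^\infty\ee^{-x}F(x)\dd x.
\end{equation}
Here is our substitute for \eqref{FGY inequality}.

\begin{lemma}\label{key}
For every $x\geq 0$,
\[
F(x-m)+F(x)+F(x+m)\leq\frac{x^2}{2}+\frac{m^2}{3}.
\]
\end{lemma}

The right-hand side is the value that the left-hand side would take if $A$
had constant density $1/3$, that is, if $F(x)$ were $x^2/6$. For comparison,
when $A=\bigcup_{n\geq0}(3n+1,3n+2)$ we have $m=2$, and the left-hand side
equals $x^2/2+1$.

\begin{proof}[Reduction of Theorem \ref{main} to Lemma \ref{key}]
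Put $R(x)=x^2/2-3F(x)$. By \eqref{laplace},
\[
J:=\int_0^\infty\ee^{-x}R(x)\dd x=1-3|E|,
\]
and the lemma says that $R(x-m)+R(x)+R(x+m)\geq 0$ for $x\geq 0$. Integrating
this against $\ee^{-x}$ and using the fact that $R$ is even, we find that
\begin{align*}
0&\leq\ee^{-m}\Big(J+\int_0^m\ee^{u}R(u)\dd u\Big)+J
      +\ee^{m}\Big(J-\int_0^m\ee^{-u}R(u)\dd u\Big)\\
 &=(1+2\cosh m)J-2\int_0^m\sinh(m-u)R(u)\dd u.
\end{align*}
For $0<u\leq m\leq 2\delta$ we have
$F(u)\leq\frac12\max\{u-\delta,0\}^2\leq u^2/8$, and hence $R(u)>0$. So the
last integral is positive, which forces $J>0$. In other words, $|E|<1/3$.
\end{proof}

\section{Proof of Lemma \ref{key}}

Replacing $A$ by $\delta^{-1}A$ replaces $m$ by $m/\delta$ and $F(x)$ by
$\delta^{-2}F(\delta x)$, so we may assume that $\delta=1$. Then
$\pm1\in\overline S$, every element of $\overline S$ has absolute value at
least $1$, and $1<m\leq 2$. For $k\geq 0$ and $x\in\R$, let
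\[
G_k(x)=F(x-k)+F(x)+F(x+k)-x^2/2.
\]
We must show that $G_m(x)\leq m^2/3$ for all $x\geq 0$. The quantity $G_k(x)$
is continuous in $(x,k)$ and even in $x$. It is non-decreasing in $k$, since
$F'(x+k)\geq F'(x-k)$. For fixed $k$ the derivative $G_k'$ is Lipschitz, and
for almost every $x$,
\begin{equation}\label{second derivative}
G_k''(x)=\one_S(x-k)+\one_S(x)+\one_S(x+k)-1.
\end{equation}

\subsection{Outline of the argument}

The step $m$ is not a difference of two elements of $S$. Given a
counterexample $x$, we are free to increase the step, because this can only
increase $G_k(x)$. We do so until the step $k$ is on the point of becoming a
difference of two elements of $S$, one of them in $(-x,x)$, or until it
reaches $2=1-(-1)$. In either case $k$ is then a difference of two elements of
$\overline S$. As on the circle, this yields triples that meet $S$ at most
once, and from two such triples we obtain a counterexample closer to the
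origin. Near the origin the inequality can be checked by hand.

\begin{definition}
A pair $(x,k)\in[0,\infty)\times[m,2]$ is \emph{admissible} if there is no
$u\in S\cap(-x,x)$ with $u+k\in S$.
\end{definition}

Since $S$ is symmetric, one could equally well write $u-k$ in place of $u+k$.
By \eqref{forbidden}, the pair $(x,m)$ is admissible for every $x\geq0$. If
$(x,k)$ is admissible and $0\leq y\leq x$, then so is $(y,k)$. Finally, the
admissible pairs form a closed set, because for each fixed $u\in S$ the
conditions $|u|<x$ and $u+k\in S$ are open in $(x,k)$.

\subsection{Two preparatory lemmas}

The first lemma deals with small values of $x$, and explains our choice
of~$m$.

\begin{lemma}\label{small}
If $0\leq x\leq 1$, then $G_2(x)\leq m^2/3$.
\end{lemma}

\begin{proof}
Let $p=f(2)$, so that $p\leq m-1\leq 1$. By \eqref{forbidden} no two elements
of $A$ differ by $1$, and therefore $f(3)=|A\cap[1,3]|\leq 1$. Writing
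$\theta(y)=\min\{p,1-y\}$, we deduce that
\[
f(2-y)\leq\theta(y)\qquad\text{and}\qquad f(2+y)-y\leq\theta(y)
\qquad(0\leq y\leq 1).
\]
Since $F$ is even and vanishes on $[0,1]$, it follows that
\begin{align*}
G_2(x)&=F(2-x)+F(2+x)-x^2/2\\
&=\int_x^1f(2-y)\dd y+\int_0^1f(2-y)\dd y+\int_0^x\big(f(2+y)-y\big)\dd y\\
&\leq 2\int_0^1\theta(y)\dd y=2p-p^2
 =\frac{(1+p)^2-(1-2p)^2}{3}\leq\frac{m^2}{3}.\qedhere
\end{align*}
\end{proof}

The second lemma is what allows us to move towards the origin.

\begin{lemma}\label{six points}
Let $(x,k)$ be admissible, and suppose that $a$ and $a+k$ both belong to
$\overline S$ and that $c:=|a|\leq x$. Then $G_k(x)\leq G_k(|x-2c|)$.
Moreover, if $c=x$, then $G_k'(x)\leq 0$.
\end{lemma}

\begin{proof}
Let $|y|<x-c/2$, so that $u=y-a/2$ and $v=y+a/2$ both lie in $(-x,x)$.
Consider the two triples
\[
(u,\ u+k,\ v+k)\qquad\text{and}\qquad(v,\ v-k,\ u-k).
\]
In each triple, admissibility prevents the first two points from both lying
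in $S$. The third point differs from the first by $\pm(a+k)$ and from the
second by $\pm a$, and by \eqref{forbidden} these numbers are not in $S-S$.
Hence each triple has at most one point in $S$, which gives
\[
\one_S(u-k)+\one_S(u)+\one_S(u+k)+\one_S(v-k)+\one_S(v)+\one_S(v+k)\leq 2.
\]
By \eqref{second derivative}, the even function
\[
P(y)=G_k(y-c/2)+G_k(y+c/2)
\]
is therefore concave on the interval $|y|\leq x-c/2$, so on this interval it
is a non-increasing function of $|y|$. Since $c\leq x$, we have
$|x-3c/2|\leq x-c/2$, and hence $P(x-c/2)\leq P(x-3c/2)$. Cancelling
$G_k(x-c)$ from both sides leaves $G_k(x)\leq G_k(x-2c)=G_k(|x-2c|)$. If
$c=x$, then also
\[
0\geq P'(x/2)=G_k'(0)+G_k'(x)=G_k'(x).\qedhere
\]
\end{proof}

\subsection{An extremal pair and the final contradiction}

Suppose that $G_m(X)>m^2/3$ for some $X\geq 0$, and fix $\epsilon>0$ so small
that $G_m(X)-\epsilon X>m^2/3$. The admissible pairs $(x,k)$ with $x\leq X$
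form a compact set that contains $(X,m)$. Among the pairs in this set that
maximize
\[
G_k(x)-\epsilon x,
\]
choose one, $(x,k)$, with $k$ as large as possible. Then
$G_2(x)\geq G_k(x)>m^2/3$, so $x>1$ by Lemma~\ref{small}. Comparison with the
admissible pairs $(y,k)$ shows that
\begin{equation}\label{record}
G_k(y)\leq G_k(x)-\epsilon(x-y)\qquad(0\leq y\leq x).
\end{equation}

We claim that there exists $a$ such that $|a|\leq x$ and
$a,a+k\in\overline S$. If $k=2$, then $a=-1$ will do. If $k<2$, then no pair
$(x,k')$ with $k<k'\leq 2$ is admissible: since $G_{k'}(x)\geq G_k(x)$, such a
pair would be a maximizer with a larger second coordinate. We can thus find
$k_n\to k$ and $u_n\in S\cap(-x,x)$ with $u_n+k_n\in S$, and take $a$ to be
the limit of a convergent subsequence of $(u_n)$. This proves the claim.

Now apply Lemma \ref{six points}, noting that $c=|a|$ satisfies
$1\leq c\leq x$. If $c<x$, then $|x-2c|<x$, and the inequality
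$G_k(x)\leq G_k(|x-2c|)$ contradicts \eqref{record}. If $c=x$, then
$G_k'(x)\leq 0$, whereas \eqref{record} implies that $G_k'(x)\geq\epsilon$.
Both cases are impossible, so Lemma \ref{key} is proved, and with it
Theorem~\ref{main}.\qed

\end{document}
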